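\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bh}{{\boldsymbol{h}}}
\newcommand{\bg}{{\boldsymbol{g}}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\en}[1]{\mu_{\langle #1\rangle}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}

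\title[Geodesic and intrinsic distances]{A sharp entropy test for the coincidence of geodesic distances and intrinsic distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic map from a compact strong local Dirichlet space into $\R^N$ determines an intrinsic distance and a geodesic distance. Assuming that all functions of finite energy are continuous, we determine which bounds on the metric entropy of the resistance metric force these distances to agree. The answer is an integral test with critical exponent $4/3$. For every bound that fails the test, we construct a finitely ramified counterexample with $N=2$. For $N=1$, no entropy bound is needed.
\end{abstract}

\maketitle

\section{Introduction}
Let $(\cE,\cF)$ be a strong local Dirichlet form on a compact space $K$, and let $\bh=(h_1,\dots,h_N)$ consist of continuous functions in $\cF$. The sum $\en{\bh}$ of their energy measures gives the intrinsic distance
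\[
\sd_\bh(x,y)=\sup\{f(y)-f(x)\mid f\in\cF\cap C(K),\ \en{f}\le\en{\bh}\}.
\]
The geodesic distance $\rho_\bh(x,y)$ is the infimum of the Euclidean length of $\bh\circ\gamma$ over all continuous curves $\gamma$ from $x$ to $y$ in $K$. For harmonic coordinates on the Sierpinski gasket, the work of Kigami~\cite{Ki08} and Kajino~\cite{Ka} shows that $\sd_\bh=\rho_\bh$ and that this distance governs the heat kernel. See also \cite{KZ}, and \cite{CFKR} for geodesics on higher-dimensional gaskets. The results closest to ours are those of Hino~\cite[Theorems 2.2 and 2.3]{Hi}:
\begin{itemize}
\item $\rho_\bh\le\sd_\bh$ if $K$ is finitely ramified, $\cE$ is irreducible, and $\cF\subset C(K)$;
\item $\rho_\bh=\sd_\bh$ for harmonic $\bh$ on p.c.f.\ self-similar sets with a regular harmonic structure, under four further conditions (B1)--(B4). These include that the boundary has exactly three points and that certain harmonic extension matrices are invertible.
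\end{itemize}
He expected both statements to hold much more generally. In particular, it is natural to ask whether the hypotheses of the first already give equality for harmonic $\bh$.

In this paper, we show that they do not, and we find the exact entropy condition under which equality is guaranteed. Let $\cN(r)$ be the covering number of $K$ at scale $r$ in the resistance metric. Without self-similarity or finite ramification, we prove that $\sd_\bh=\rho_\bh$ for harmonic $\bh$ whenever
\[
\int_1^\infty\left(\frac{t}{1+\log\cN(e^{-t})}\right)^3dt=\infty
\]
(Theorem~\ref{th:2}). This allows $K$ to be infinite-dimensional. Conversely, every entropy bound for which the integral converges is satisfied by some finitely ramified space, with three boundary points, on which equality fails (Theorem~\ref{th:3}). Thus the bound $\log\cN(e^{-t})=O(t^{4/3}(\log t)^b)$ implies equality if and only if $b\le1/3$.

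We outline the proofs. If $\sd_\bh>\rho_\bh$ somewhere, then for some $f$ with $\en f\le\en\bh$ the image of $(f,\bh)$ contains a piece of the graph of a strict contraction. Harmonicity limits the energy that can concentrate near this graph. The graph is rough, but its deviations $\lm$ from flatness are square summable over scales. The key estimate (Lemma~\ref{lem:key}) says that the energy density grows at most by a constant factor during $L$ consecutive scales on which $\lm$ has average of order $L^{-2}$. Such a block of scales costs $L\cdot L^{-4}=L^{-3}$ in the square sum, which explains the cube in the test. The counterexample is built from networks of strings under tension that attain this rate.

Several tools are classical. Our use of test vector fields follows the first variation method for stationary one-dimensional varifolds \cite{AA}; a related estimate for monotone maps along $C^1$ arcs is in \cite{IKO}. The square function is of the type in \cite{Do,Jo}. The counterexample uses Maxwell's correspondence between planar networks under tension and convex piecewise affine functions; see \cite{Mi}.

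Section~2 contains the statements. Sections 3, 4, and 5 contain the proofs of Theorems \ref{th:1}, \ref{th:2}, and \ref{th:3}, respectively.

\section{Framework and results}
Let $K$ be a compact metrizable space with more than one point, $\mu$ a finite Borel measure with full support, and $(\cE,\cF)$ a strong local regular Dirichlet form on $L^2(K,\mu)$. We write $\cE(f)=\cE(f,f)$ and normalize energy measures by $\cE(f,g)=\frac12\en{f,g}(K)$. For $\bh=(h_1,\dots,h_N)$, let $\en\bh=\sum_j\en{h_j}$, and let $\ell_\bh(\gamma)$ be the length of $\bh\circ\gamma$. The following conditions are those of \cite{Hi}.
\begin{enumerate}
\item[(A1)] There are nonempty finite sets $V_0\subset V_1\subset\cdots$ such that each $K\setminus V_m$ has finitely many components. For each $x\in K$, the unions of those closures of components of $K\setminus V_m$ that contain $x$ form a neighborhood base at $x$ as $m$ varies.
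\item[(A2)] $\cF\subset C(K)$.
\item[(A3)] $\cE(f)=0$ exactly when $f$ is constant.
\end{enumerate}
We first remove (A1) from the one-sided inequality.

\begin{thm}\label{th:1}
Suppose \textup{(A2)} and \textup{(A3)}. Then $\rho_\bh\le\sd_\bh<\infty$ for every $\bh\in\cF^N$.
\end{thm}

For the reverse inequality, we assume that the Laplacian of $\bh$ is a finite measure:
\begin{enumerate}
\item[(H)] There is $C$ such that $|\cE(h_j,\ph)|\le C\|\ph\|_\infty$ for all $\ph\in\cF$ and all $j$.
\end{enumerate}
This holds if $\bh$ is \emph{harmonic off a finite set} $V$, that is, if $\cE(h_j,\ph)=0$ whenever $\ph|_V=0$. Indeed, $\cE(h_j,\ph)$ is then a linear function of $\ph|_V$.

The resistance metric is
\[
R(x,y)=\sup\{|f(x)-f(y)|^2\mid f\in\cF,\ \cE(f)\le1\}.
\]
Let $\cN(r)\in[1,\infty]$ be the least number of sets of $R$-diameter at most $r$ that cover $K$, and put $\Ent(t)=1+\log\cN(e^{-t})$.

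\begin{thm}\label{th:2}
Suppose \textup{(A2)} and \textup{(A3)}, and let $\bh\in\cF^N$ satisfy \textup{(H)}. Then $\sd_\bh=\rho_\bh$ on $K\times K$ under any one of the following conditions:
\begin{enumerate}
\item[(C1)] $\int_1^\infty(t/\Ent(t))^3\,dt=\infty$;
\item[(C2)] for some $A>0$, the Hausdorff measure of $(K,R)$ with gauge function $\exp(-A(\log(1/r))^{4/3})$ is zero;
\item[(C3)] $N=1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:3}
Let $\eps\in(0,1)$, and let $\Psi\colon(0,\infty)\to[1,\infty)$ be nondecreasing with $\int_1^\infty(t/\Psi(t))^3\,dt<\infty$. Then there exist $K$ and $(\cE,\cF)$ satisfying \textup{(A1)--(A3)}, with $\#V_0=3$ and $\Ent(t)\le\Psi(t)$ for all large $t$, a map $\bh\in\cF^2$ harmonic off $V_0$, and points $x,y\in K$ such that
\[
\rho_\bh(x,y)\le\eps\quad\text{and}\quad\sd_\bh(x,y)\ge1.
\]
\end{thm}

\begin{example}
On a p.c.f.\ self-similar set with a regular harmonic structure, the $R$-diameters of the cells of level $m$ decay exponentially in $m$ \cite[Section 3.3]{Ki}. Hence $\Ent(t)=O(t)$, and $\sd_\bh=\rho_\bh$ for all harmonic or piecewise harmonic $\bh$. None of (B1)--(B4) is needed.
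\end{example}

\begin{example}
For the standard form on the planar Sierpinski carpet \cite{BB}, $R$ is bounded by a multiple of a positive power of the Euclidean distance, so again $\Ent(t)=O(t)$. Condition (H) holds for the function $h$ of least energy that equals $0$ and $1$ on two opposite sides. To see this, let $\|\ph\|_\infty\le1$ and $\tau>0$. The truncation of $h+\tau(2h-1\pm\ph)$ to $[0,1]$ is a competitor, which gives $|\cE(h,\ph)|\le2\cE(h)$. Thus Theorem~\ref{th:2} applies to the two natural harmonic coordinates of the carpet.
\end{example}

\begin{remark}
By Theorem~\ref{th:3}, (C1) is optimal among upper bounds on covering numbers, the exponent $4/3$ in (C2) cannot be increased, and (C3) cannot be replaced by $N=2$. We do not assert that equality fails on every space of large entropy, and we do not treat forms that violate (A2).
\end{remark}

\section{Proof of Theorem~\ref{th:1}}
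In this section and the next, we assume (A2) and (A3). We use two standard facts. The first is the chain rule
\[
d\en{F(u),v}=\sum_i\partial_iF(u)\,d\en{u_i,v}\qquad(F\in C^1(\R^k),\ u\in\cF^k,\ v\in\cF).
\]
The second is that $\en u=\en v$ on $\{u=v\}$. See \cite[Section 3.2]{FOT} and \cite[Lemma 3.1]{Hi}. For a finite measure $\nu$, put $\cD(\nu)=\{f\in\cF\mid\en f\le\nu\}$.

\begin{lem}\label{lem:basic}
\textup{(i)} $K$ is connected and $R$ is bounded.

\textup{(ii)} $\cD(\nu)$ is closed under minima of two functions. Every uniformly bounded sequence in $\cD(\nu)$ has a subsequence that converges pointwise to an element of $\cD(\nu)$.
\end{lem}
\begin{proof}
By the closed graph theorem, the inclusion $\cF\subset C(K)$ is continuous. Hence weak convergence in $\cF$ implies bounded pointwise convergence. Since $\cD(\nu)$ is convex and closed, it is weakly closed. Together with the second fact above, this proves (ii).

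The indicator of an open and closed set belongs to $\cF$ and has zero energy, so $K$ is connected. If $R$ were unbounded, there would be $f_n$ with range $[0,1]$ and $\cE(f_n)\to0$. A subsequence would converge weakly to a constant, hence in $L^2$, hence in $\cF$, hence uniformly. This is impossible.
\end{proof}

The next proof combines chain distances with a separating sequence of coordinates; compare \cite{St,HKT}.

\begin{proof}[Proof of Theorem~\ref{th:1}]
Finiteness follows from Lemma~\ref{lem:basic}(i). Choose $e_i\in\cF$ that separate points, with $\sum_i(\|e_i\|_\infty^2+\cE(e_i))<\infty$. For $\eps\in(0,1)$, the map $J=(\bh,\eps e_1,\eps e_2,\dots)$ embeds $K$ in $\ell^2$. Put
\[
D(z,z')=|J(z)-J(z')|,\qquad\nu_\eps=\en\bh+\eps^2\sum_i\en{e_i}.
\]
The functions $(k^{-1}+\sum_{i\le k}(J_i-J_i(z))^2)^{1/2}$ belong to $\cD(\nu_\eps)$ by the chain rule. Hence $D(z,\cdot)\in\cD(\nu_\eps)$.

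Fix $x,y\in K$ and $\dl>0$. Let $\ph(z)$ be the infimum of $\sum_iD(z_{i-1},z_i)$ over finite chains from $x$ to $z$ whose steps are shorter than $\dl$. It is finite by connectedness. On a $D$-ball of radius $\dl/2$, we have $\ph=\inf_k\{\ph(w_k)+D(w_k,\cdot)\}$, where $\{w_k\}$ is dense in the ball. This infimum belongs to $\cD(\nu_\eps)$ by Lemma~\ref{lem:basic}(ii). A partition of unity in $\cF$ and locality give $\ph\in\cD(\nu_\eps)$. Therefore
\[
\ph(y)\le d_\eps:=\sup\{f(y)-f(x)\mid f\in\cD(\nu_\eps)\}<\infty.
\]
We obtain polygons in $\ell^2$ from $J(x)$ to $J(y)$, with vertices in $J(K)$, mesh less than $\dl$, and length at most $d_\eps+\dl$. They lie in the closed convex hull of $J(K)$, which is compact. As $\dl\to0$, the Arzel\`a--Ascoli theorem gives a curve in $J(K)$ of length at most $d_\eps$. Thus $\rho_\bh(x,y)\le d_\eps$.

Take $f_\eps\in\cD(\nu_\eps)$ with $f_\eps(x)=0$ and $f_\eps(y)\ge\rho_\bh(x,y)-\eps$. By Lemma~\ref{lem:basic}, a sequence of these with $\eps\to0$ converges pointwise to an element of $\bigcap_\eps\cD(\nu_\eps)=\cD(\en\bh)$. This proves the theorem.
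\end{proof}

\section{Proof of Theorem~\ref{th:2}}
Throughout this section, we assume (H) and that $\sd_\bh>\rho_\bh$ at some pair of points. We show that each of (C1)--(C3) fails. The Lebesgue measure of $E\subset\R$ is denoted by $|E|$.

\begin{lem}\label{lem:graph}
There exist $f\in\cD(\en\bh)$, $\kappa\in(0,1)$, a nonconstant $\kappa$-Lipschitz map $g\colon\R\to\R^N$ with compactly supported derivative, a compact set $E\subset\R$ with $|E|>0$, and points $x_s\in K$ such that
\[
(f(x_s),\bh(x_s))=(s,g(s)),\qquad s\in E.
\]
\end{lem}
\begin{proof}
Take $f\in\cD(\en\bh)$ and a curve $\gamma$ with $f(\gamma(1))-f(\gamma(0))>\ell_\bh(\gamma)$. For $s$ between $f(\gamma(0))$ and $f(\gamma(1))$, let $\tau_s$ be the first time at which $f\circ\gamma=s$. Put $x_s=\gamma(\tau_s)$ and $l(s)=\ell_\bh(\gamma|_{[0,\tau_s]})$. Since $l$ is nondecreasing and $\int l'\le\ell_\bh(\gamma)$, there is $\kappa<1$ such that $l'<\kappa$ on a set of positive measure. This set is a countable union of measurable sets on each of which $l$ is $\kappa$-Lipschitz. Take a compact subset $E$ of positive measure in one of them. Then $s\mapsto\bh(x_s)$ is $\kappa$-Lipschitz on $E$, and we extend it piecewise affinely.
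\end{proof}

Let $\Phi=(f,\bh)$, and let $m$ be the image of $\en\bh$ under $\Phi$. Points of $\R\times\R^N$ are written as $(s,y)$. A direction $(\sg,\eta)\in\R\times\R^N$ is \emph{admissible} if $|\sg|\le|\eta|=1$. A dot denotes differentiation in this direction. Harmonicity is used only through the next lemma.

\begin{lem}\label{lem:test}
Let $X\colon\R\times\R^N\to\R^N$ be bounded and locally Lipschitz, let $O$ be open, and let $b,B\ge0$. Suppose that, at Lebesgue almost every point,
\[
\dot X\cdot\eta\ge b\boldsymbol1_O-B\quad\text{for all admissible }(\sg,\eta).
\]
Then $b\,m(O)\le C(\|X\|_\infty+B)$, where $C$ depends only on $\bh$.
\end{lem}
\begin{proof}
Let $M=(M_{kl})_{k,l=0}^N$ be the density of $(\en{\Phi_k,\Phi_l})$ with respect to $\en\bh$. It is nonnegative definite, with $M_{00}\le\sum_{j\ge1}M_{jj}=1$. Let $I'=\operatorname{diag}(-1,1,\dots,1)$. At a given point, write $M=Z\,{}^t\!Z$. After multiplying $Z$ on the right by an orthogonal matrix, we may assume that ${}^t\!ZI'Z$ is diagonal. For a vector $\xi$ of independent uniform signs, $(\sg,\eta)=Z\xi$ has second moment matrix $M$ and satisfies $|\eta|^2-\sg^2=1-M_{00}\ge0$. Thus $M$ is a convex combination of tensor squares of admissible directions.

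Let $X^*$ and $\chi^*$ be the mollifications of $X$ and $\boldsymbol1_O$ by the same nonnegative kernel. Then $\dot X^*\cdot\eta\ge b\chi^*-B$ everywhere. By the chain rule and (H),
\[
\int(b\chi^*-B)\,dm\le2\sum_j\cE(X_j^*\circ\Phi,h_j)\le C\|X\|_\infty.
\]
Fatou's lemma completes the proof.
\end{proof}

Let $B(s,r)$ be the open ball with center $(s,g(s))$ and radius $r$, and put $\Theta(s,r)=r^{-2}m(B(s,r))$. Fix a smooth function $F$ that is supported in the open unit ball and equals $1$ on the ball of radius $1/2$. For $s\in E$, the function $\ph_{s,r}=F((\Phi-\Phi(x_s))/r)$ satisfies
\begin{equation}\label{eq:cap}
\cE(\ph_{s,r})\le C\Theta(s,r),\qquad\ph_{s,r}(x_s)=1,\qquad\ph_{s,r}(x_{s'})=0\ \text{ if }|s'-s|\ge r.
\end{equation}

\begin{lem}\label{lem:scalar}
Condition \textup{(C3)} fails.
\end{lem}
\begin{proof}
Suppose $N=1$. Let $X$ be the truncation of $(y-g(s))/r$ to $[-1,1]$. Lemma~\ref{lem:test} gives $m(\{|y-g(s)|<r\})\le Cr$. By Fubini's theorem, $\int_E\Theta(s,r)\,ds\le C$ for all $r$. The functions $\ph_{s,2^{-k}}$ are mutually $\cE$-orthogonal by the chain rule. Hence, for some $s\in E$, the average of $n$ of them with distinct large indices $k$ has energy at most $C/n$. This average takes both values $0$ and $1$. For large $n$, this contradicts the boundedness of $R$.
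\end{proof}

We now measure the roughness of $g$. Let $G(\cdot,r)$ be the convolution of $g$ with the centered Gaussian density of variance $r^2$. Then
\[
|\partial_sG|\le\kappa,\qquad|\partial_rG|\le\sqrt{2/\pi}<4/5,\qquad\partial_rG=r\,\partial_s^2G.
\]
For a parameter $\eps\in(0,1)$, define $\lm(s,r)>0$ by
\[
\lm(s,r)^2=\int_0^\infty\!\!\int_\R\frac{r\,r'^2\,|\partial_rG(s',r')|^2}{\{(r+r')^2+\eps^2(s-s')^2\}^2}\,\frac{ds'\,dr'}{r'}.
\]

\begin{lem}\label{lem:lambda}
We have $\int_0^\infty\lm(s,r)^2\,dr/r<\infty$ for a.e.\ $s$. Moreover, with an absolute constant $C$,
\begin{gather}
|\partial_rG|+r|\nabla\partial_sG|\le C\lm,\label{eq:lm1}\\
r|\partial_s\lm|\le\eps\lm,\qquad-\tfrac32\lm\le r\partial_r\lm\le\tfrac12\lm.\label{eq:lm2}
\end{gather}
\end{lem}
\begin{proof}
By Fubini's and Plancherel's theorems,
\[
\iint\lm^2\,\frac{ds\,dr}r=C_\eps\iint|\partial_rG|^2\,\frac{ds\,dr}r=\frac{C_\eps}2\int|g'|^2\,ds<\infty.
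\]
The function $\partial_s^2G$ solves the heat equation in the variables $(s,r^2/2)$. The interior estimates on $\{|s'-s|\le r,\ r/2\le r'\le r\}$ give \eqref{eq:lm1}. Logarithmic differentiation of the kernel gives \eqref{eq:lm2}.
\end{proof}

A \emph{schedule} is a finite or infinite sequence $L_0=2,L_1,L_2,\dots$ of powers of two with $L_i\ge2$ and $L_{i+1}/L_i\in\{1/2,1,2\}$. Put $t_i=L_0+\dots+L_{i-1}$ and $r_i=e^{-t_i}$, with $t_0=0$. Given $\dl>0$, we say that $s$ \emph{follows} the schedule if
\begin{equation}\label{eq:follow}
\int_{r_{i+1}}^{r_i}\lm(s,r)\,\frac{dr}r\le\frac\dl{L_i}\quad\text{for every term }L_i.
\end{equation}

\begin{lem}\label{lem:key}
There are $\eps,\dl\in(0,1)$, depending only on $N$ and $\kappa$, with the following property. If $E'$ is the set of $s\in E$ that follow a schedule $L_0,\dots,L_{n-1}$, then
\[
\int_{E'}\Theta(s,r_n/10)\,ds\le C6^n,
\]
where $C$ depends only on $\bh$ and $\kappa$.
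\end{lem}
\begin{proof}
We may assume that the compact set $E'$ is nonempty. In Steps 1--3, the constants $c,C>0$ and those in $O(\cdot)$ depend only on $N$ and $\kappa$, and not on $\eps$ or $\dl$.

(Step 1) Coordinates and weights. Put $d(s)=\max\{r_n,\eps\dist(s,E')\}$. Since $|\partial_rG|\le4/5$, the equation
\[
r=\max\{d(s),|y-G(s,r)|\}
\]
has a unique solution $r=r(s,y)$. It is Lipschitz, and $|\dot r|\le10$ in admissible directions. Put
\[
u=y-G(s,r),\qquad a=\partial_sG(s,r),\qquad\lm=\lm(s,r).
\]
On $O:=\bigcup_{s\in E'}B(s,r_n/10)$, we have $r=d(s)=r_n$.

We work on $\{r<1\}$. Choose $0\le i<n$ with $r_{i+1}\le r\le r_i$. There is $s_0\in E'$ with $\eps|s-s_0|\le r$. By \eqref{eq:lm2}, $\lm(s,r')\le3\lm(s_0,r')$ for all $r'\ge r$. Hence \eqref{eq:follow} and \eqref{eq:lm2} give
\begin{equation}\label{eq:small}
\lm\le\frac{C\dl}{L_i},\qquad I_j(s,r):=\int_{[r_{j+1},r_j]\cap[r,1]}\lm(s,r')\,\frac{dr'}{r'}\le\frac{3\dl}{L_j}\quad(j<n).
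\end{equation}
Extend the schedule by $L_j=L_{n-1}$ for $j\ge n$. Let $\psi_j(r)$ equal $1$ for $r\ge r_{j+1}$, equal $0$ for $r\le r_{j+2}$, and be affine in $\log r$ in between. Define
\[
V(s,r)=\sum_{j=0}^{n-1}e^{-j}\psi_j(r)\left(\frac4{L_j}-\frac{I_j(s,r)}\dl\right).
\]
Each bracket lies in $[1/L_j,4/L_j]$, and only $j\ge i-1$ contribute. Since $L_j\ge2^{-|j-i|}L_i$ and $2<e$, we obtain
\begin{equation}\label{eq:V}
\frac{e^{-i}}{L_i}\le V\le\frac{Ce^{-i}}{L_i},\qquad
\frac{e^{-i}\lm}\dl\le r\partial_rV\le\frac{Ce^{-i}}{L_i},\qquad
r|\partial_sV|\le\frac{C\eps e^{-i}\lm}\dl.
\end{equation}
For the last bound, note that $|\partial_s\lm(s,r')|\le\eps(r'/r)^{1/2}\lm/r'$ for $r'\ge r$, by \eqref{eq:lm2}.

Next, define $W(\tau)=e^{-j}(\tau/r_j)^{1/L_j}$ for $r_{j+1}\le\tau\le r_j$. This function is continuous and increasing, and $W'(\tau)\le W(\tau)/\tau$. As $\tau$ decreases through $[r_{j+1},r_j]$, $W'$ increases by the factor $e^{L_j-1}>2$. At each $r_j$, it drops by a factor of at most $2$. Therefore
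\begin{equation}\label{eq:W}
W(\tau)\le e^{-i}\quad\text{and}\quad W'(\tau)\ge\frac{ce^{-i}}{L_ir}\qquad\text{for }0<\tau\le r.
\end{equation}
At break points of $V$ and $W$, either one-sided derivative may be used below. This is because a Lipschitz function has zero gradient almost everywhere on each of its level sets.

Fix an admissible direction and put $\zeta=\eta\wedge a\in\bigwedge^2\R^N$. By \eqref{eq:lm1},
\[
\dot u=\eta-\sg a+O(\lm),\qquad\dot a=O(\lm/r).
\]
The component of $a$ orthogonal to $\eta$ has norm $|\zeta|$. Hence
\begin{equation}\label{eq:udot}
\dot u=\vartheta\eta+O(|\zeta|+\lm),\qquad\vartheta=1-\sg\,a\cdot\eta\ge1-\kappa.
\end{equation}
We also use that, for a nonnegative symmetric matrix $S$ and $\vartheta>0$,
\begin{equation}\label{eq:CS}
S(\vartheta v+w)\cdot v\ge\frac\vartheta2\,Sv\cdot v-\frac1{2\vartheta}\,Sw\cdot w.
\end{equation}

(Step 2) The radial field. Let $X^1=V(s,r)\,u/r$. Where $r>d(s)$, we have $r=|u|$ and
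\[
\dot X^1=S\dot u+\sg\,\partial_sV\,u/r,
\]
where $S$ is symmetric with eigenvalues among $V/r$ and $\partial_rV$. By \eqref{eq:small}, \eqref{eq:V}, \eqref{eq:udot}, and \eqref{eq:CS},
\[
\dot X^1\cdot\eta\ge\frac{e^{-i}}r\left(\frac{(c-C\eps)\lm}\dl-\frac{C(|\zeta|^2+\lm^2)}{L_i}\right).
\]
Almost everywhere on $\{r=d(s)\}$, we have $|\dot r|\le\eps$. There, \eqref{eq:small} and \eqref{eq:V} give
\[
\dot X^1\cdot\eta\ge\frac Vr(1-\kappa-C\lm)-\frac{C\eps e^{-i}}{L_ir}.
\]
Fix $\eps$ small. For all small $\dl$, we conclude that almost everywhere on $\{r<1\}$,
\begin{equation}\label{eq:X1}
\dot X^1\cdot\eta\ge\frac{e^{-i}}r\left(\frac{c\lm}\dl-\frac{C|\zeta|^2}{L_i}\right).
\end{equation}
Moreover, almost everywhere on $O$,
\begin{equation}\label{eq:X1O}
\dot X^1\cdot\eta\ge\frac{ce^{-i}}{L_ir},\qquad i=n-1.
\end{equation}

(Step 3) The transversal field. Let $z=(u\wedge a,\lm r)\in\bigwedge^2\R^N\oplus\R$. For small $\dl$, we have $\lm r\le|z|\le r$. Define $X^2$ by
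\[
X^2\cdot v=\frac{W(|z|)}{|z|}\,z\cdot(v\wedge a,0),\qquad v\in\R^N.
\]
Since $a\wedge a=0$ and $|u|\le r$, we have $\dot z=(\zeta,0)+O(\lm)$. Thus
\[
\dot X^2\cdot\eta=S\dot z\cdot(\zeta,0)+O(e^{-i}\lm/r),
\]
where $S$ is now symmetric with eigenvalues among $W'(|z|)$ and $W(|z|)/|z|$. By \eqref{eq:W}, these lie between $ce^{-i}/(L_ir)$ and $e^{-i}/(\lm r)$. Inequality \eqref{eq:CS} gives
\begin{equation}\label{eq:X2}
\dot X^2\cdot\eta\ge\frac{e^{-i}}r\left(\frac{c|\zeta|^2}{L_i}-C\lm\right).
\end{equation}

(Step 4) Conclusion. Let $X=X^1+A_0X^2$. First choose $A_0$ so that the positive term of \eqref{eq:X2} absorbs the negative term of \eqref{eq:X1}. Then choose $\dl$ so small that the positive terms of \eqref{eq:X1} and \eqref{eq:X1O} absorb $A_0$ times the negative term of \eqref{eq:X2}; for \eqref{eq:X1O} we use \eqref{eq:small}. Then, almost everywhere on $\{r<1\}$,
\[
|X|\le C,\qquad\dot X\cdot\eta\ge\frac{ce^{-n}}{L_{n-1}r_n}\boldsymbol1_O.
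\]
Multiply $X$ by a Lipschitz function of $r$ with values in $[0,1]$ that equals $1$ for $r\le1/2$ and $0$ for $r\ge3/4$. This creates a bounded error. Since $L_{n-1}\le2^n$, Lemma~\ref{lem:test} gives $m(O)\le C6^nr_n$. Finally, $\int_{E'}m(B(s,r_n/10))\,ds\le r_nm(O)$ by Fubini's theorem.
\end{proof}

We fix these $\eps$ and $\dl$. By Lemma~\ref{lem:lambda}, we may shrink $E$ and multiply $(f,\bh)$ by a positive constant so that
\begin{equation}\label{eq:norm}
\int_0^1\lm(s,r)^2\,\frac{dr}r\le\frac{\dl^2}{512},\qquad s\in E.
\end{equation}
Here we use that the definition of $\lm$ is invariant under simultaneous dilation of $s$, $r$, and $g$.

\begin{lem}\label{lem:schedule}
Every $s\in E$ follows an infinite schedule $\{L_i(s)\}$, Borel measurable in $s$, such that $\sum_{n\ge1}(n/t_n(s))^3$ is bounded by an absolute constant.
\end{lem}
\begin{proof}
Write $\lm(t)=\lm(s,e^{-t})$. Starting at $0$, choose consecutive intervals $J_k$ with
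\[
|J_k|^3\int_{J_k}\lm^2\,dt=(\dl/8)^2.
\]
By \eqref{eq:norm}, $\sum_k|J_k|^{-3}\le1/8$. In particular, $|J_k|\ge2$, and the intervals cover $[0,\infty)$. The Schwarz inequality gives $\int_{J_k}\lm\,dt\le\dl/(8|J_k|)$. Put
\[
l(t)=\min\Bigl\{2+t/2,\ \inf_k\bigl(|J_k|+\dist(t,J_k)/2\bigr)\Bigr\}.
\]
Then $l$ is $\frac12$-Lipschitz, $l\ge l(0)=2$, and $\int_0^\infty l^{-4}\,dt\le C$.

Inductively, let $L_i$ be the largest power of two not exceeding $l(t_i)$. On $[t_i,t_{i+1}]$, we have $L_i/2\le l\le5L_i/2$. Hence $\{L_i\}$ is a schedule and $\sum_iL_i^{-3}\le C$. Each $J_k$ that meets $[t_i,t_{i+1}]$ has length at least $L_i/2$, so there are at most four of them. This proves \eqref{eq:follow}. The construction is Borel in $s$. Since $n/t_n\le n^{-1}\sum_{i<n}L_i^{-1}$, Hardy's inequality gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
By Theorem~\ref{th:1} and Lemma~\ref{lem:scalar}, it remains to show that (C1) and (C2) fail under the assumptions of this section. There are at most $3^n$ schedules of length $n$. Hence Lemma~\ref{lem:key} gives
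\[
\int_E\Theta(s,e^{-t_n(s)}/10)\,ds\le C18^n.
\]
Since $18<e^3$, the integrand is $o(e^{3n})$ for a.e.\ $s$. By \eqref{eq:cap}, after passing to a Borel subset of $E$ of positive measure, there is $n_0$ such that for $n\ge n_0$ and $s,s'\in E$,
\begin{equation}\label{eq:sep}
R(x_s,x_{s'})\le e^{-3n}\quad\Longrightarrow\quad|s-s'|<e^{-t_n(s)}.
\end{equation}

Let $n\ge n_0$ and $\cN(e^{-3n})<\infty$. For every $T$, \eqref{eq:sep} shows that
\[
|\{s\in E\mid t_n(s)>T\}|\le2\cN(e^{-3n})e^{-T}.
\]
Thus $t_n\le C\Ent(3n)$ on at least half of $E$, with $C$ independent of $n$. Consequently,
\[
\sum_{n\ge n_0}\left(\frac n{\Ent(3n)}\right)^3\le C\int_E\sum_{n\ge1}\left(\frac n{t_n(s)}\right)^3ds<\infty.
\]
As $\Ent$ is nondecreasing, (C1) fails.

Since $t_n(s)$ increases with $n$, we have $n^4/t_n(s)^3\le C\sum_{k\ge n/2}(k/t_k(s))^3\to0$. By Egorov's theorem, we may assume that $t_n(s)/n^{4/3}\to\infty$ uniformly on $E$. Fix $A>0$. If $U\subset K$ has sufficiently small $R$-diameter $r$, then by \eqref{eq:sep} the set $\{s\in E\mid x_s\in U\}$ has diameter at most $\exp(-A(\log(1/r))^{4/3})$. The Hausdorff measure in (C2) is therefore at least $|E|>0$.
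\end{proof}

\section{Proof of Theorem~\ref{th:3}}
Put $a_0=\eps/2$. A \emph{network} is a finite graph, with multiple edges allowed, together with conductances $c_e\ge0$ and positions $(f(v),\bh(v))\in\R\times\R^2$ of the vertices. Positions need not be distinct. We require
\begin{equation}\label{eq:adm}
|f(v)-f(v')|\le|\bh(v)-\bh(v')|\quad\text{for every edge }e=vv'.
\end{equation}
The \emph{$\bh$-length} of $e$ is the right-hand side of \eqref{eq:adm}. The edge \emph{pulls} $v$ with the force $c_e(\bh(v')-\bh(v))$, whose norm is its \emph{tension}. The \emph{load} at $v$ is
\[
Q(v)=\sum_{e=vv'}c_e(\bh(v)-\bh(v')),
\]
and the \emph{total load} is $\sum_v|Q(v)|$. For every real function $u$ on the vertices,
\begin{equation}\label{eq:green}
\sum_{e=vv'}c_e(u(v)-u(v'))(\bh(v)-\bh(v'))=\sum_vu(v)Q(v).
\end{equation}
Also, $\sum_vQ(v)=0$ and $\sum_v\bh(v)\wedge Q(v)=0$.

A \emph{cell} of width $l>0$ and conductance $\cc>0$ is a network with the following five vertices, called its \emph{terminals}.
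\begin{itemize}
\item Two isolated vertices $v_-,v_+$, the \emph{ends}, satisfy $f(v_+)-f(v_-)=l$. The number $|\bh(v_+)-\bh(v_-)|$ is the \emph{span} of the cell, and it is required to lie in $[a_0l,l]$.
\item Three \emph{corners} have $f=f(v_-)$. Their $\bh$-values form an equilateral triangle with center $\bh(v_-)$ and circumradius $10l$. They are joined pairwise by edges of conductance $\cc$.
\end{itemize}
The following proposition doubles the conductance in $O(L)$ scales, at the cost of a relative length $O(L^{-3})$.

\begin{prop}\label{prop:replace}
There are $C_0$ and $L_*$, depending only on $a_0$, such that for every integer $L\ge L_*$ and every cell $B$ of width $l$ and conductance $\cc$, there is a network with the following properties.
\begin{enumerate}
\item[(i)] It contains the terminals of $B$ and has the same loads there as $B$. All other loads vanish. All positions are within $C_0l$ of that of $v_-$.
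\item[(ii)] It contains at most $16^L$ subcells, of width $16^{-L}l$ and conductance $2\cc$. Two subcells share at most an end, and no subcell contains a terminal of $B$. We call the edges outside the subcells \emph{ordinary}.
\item[(iii)] It has at most $e^{C_0L}$ edges. Ordinary edges have conductance at least $e^{-C_0L}\cc$. Any two vertices are joined by a path of at most two ordinary edges.
\item[(iv)] There is a chain from $v_-$ to $v_+$, along which $f$ increases strictly, consisting of ordinary edges and of all the subcells, each crossed from end to end. The sum of the $\bh$-lengths of these edges and the spans of the subcells exceeds the span of $B$ by at most $C_0L^{-3}l$.
\end{enumerate}
\end{prop}

We prepare for the proof. Fix a small $\sg\in(0,a_0/12]$; the only further restriction on $\sg$ is that \eqref{eq:Z} below hold. Let $\Lambda\ge1$, and let $L$ be large depending on $\Lambda$ and $a_0$. Until the last step of the proof of the proposition, $c,C>0$ depend only on $a_0$ and not on $\Lambda$. Put
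\[
M=16^L,\qquad\dl_k=2^{-L-k},\qquad\nu_j=\frac\pi{2\dl_j},\qquad\beta=\frac\Lambda{L^2},
\]
and, for phases $\theta_j$ to be chosen,
\[
\phi(s)=\beta\sum_{j=L+1}^{2L}\nu_j^{-1}\sin(\nu_js+\theta_j).
\]
Let $\xi_1,\dots,\xi_{2L}$ be independent uniform signs; $\E$ denotes expectation over them. For $0\le k\le2L$, define
\[
\phi_k(s)=\E\,\phi\Bigl(s+\sum_{i>k}\xi_i\dl_i\Bigr)
=\beta\sum_{L<j\le k}\nu_j^{-1}\sin(\nu_js+\theta_j)\prod_{i=k+1}^{2L}\cos(\nu_j\dl_i).
\]
The terms with $j>k$ vanish because $\cos(\nu_j\dl_j)=0$.

Given $x_0\in\R$, put $x_k=x_0+\sum_{i\le k}\xi_i\dl_i$. Define $P_k=(p_k,q_k)$ by $P_0=(0,1)$ and
\begin{equation}\label{eq:P}
P_k=P_{k-1}-\sg m_{k-1}\xi_k\,(1,b_k),
\end{equation}
where
\[
b_k=\frac{\phi_k(x_{k-1}+\dl_k)-\phi_k(x_{k-1}-\dl_k)}{2\dl_k},\qquad
m_k=\begin{cases}(1+p_k^2)^{1/2}&(k<L),\\|p_k|&(k\ge L).\end{cases}
\]
Note that $p_k$ depends only on the signs, and that $q_k=1$ for $k\le L$. Let $S$ be the event $\{|p_L|\ge1\}$, and write $\|Y\|=\E[|Y|;S]$. For $x\in\R$, let $P^x$ be the random vector $P_{2L}$ obtained from $x_0=x-\sum_k\xi_k\dl_k$, so that $x_{2L}=x$. Put $\mathbb X=[0,1]\cap M^{-1}\Z$.

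\begin{lem}\label{lem:star}
We have $\|P^x\|\le CL$ for all $x$ and all phases. The phases can be chosen so that
\begin{equation}\label{eq:balance}
M^{-1}\sum_{x\in\mathbb X}\bigl|\E[P^x;S]\bigr|\le16,
\end{equation}
and so that all but at most $L^{-3}M$ points $x\in\mathbb X$ are \emph{good}, in the sense that
\begin{equation}\label{eq:wide}
\|P^x\cdot n\|\ge c\Lambda\quad\text{for every unit vector }n\in\R^2.
\end{equation}
\end{lem}
\begin{proof}
(Step 1) The first coordinate. Let $\Xi(p)=\int_0^p\arctan\tau\,d\tau$, so that $\Xi''=(1+p^2)^{-1}$. By Taylor's formula,
\[
\sg^2/4\le\E\,\Xi(p_k)-\E\,\Xi(p_{k-1})\le\sg^2\qquad(1\le k\le L).
\]
The function $\Xi$ is comparable to $|p|$ for $|p|\ge1$ and bounded elsewhere. Hence $F:=\|p_L\|$ lies in $[cL,CL]$.

Given the first $L$ signs and $S$, the process $|p_{L+k}|/|p_L|$ has the law of the martingale $Y_k=\prod_{i\le k}(1+\sg\xi_i)$. Thus $\|p_k\|=F$ for $L\le k\le2L$. Let $Y^*=\max_{k<L}Y_k$. We use the argument for the reverse maximal inequality \cite{Gu}. For $\tau\ge1$, optional stopping gives
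\[
\E[Y_{L-1};Y^*>\tau]\le2\tau\,\mathbb P(Y^*>\tau).
\]
Integration against $d\tau/\tau$ yields
\[
2\,\E Y^*\ge\E[Y_{L-1}\log Y_{L-1}]=(L-1)\,\E[Y_1\log Y_1]\ge cL.
\]
Therefore
\begin{equation}\label{eq:max}
\Bigl\|\max_{L\le k<2L}|p_k|\Bigr\|\ge cL^2.
\end{equation}

(Step 2) The second coordinate. Fix $x$, write $P^x=(p,q)$, and put $U=q-\phi'(x)p$. By \eqref{eq:P}, $q=1+\sum_{k>L}b_k(p_k-p_{k-1})$. The formula for $\phi_k$ gives
\[
U=1+\beta\sum_{j=L+1}^{2L}\operatorname{Re}\bigl(e^{\sqrt{-1}(\nu_jx+\theta_j)}Z_j\bigr),
\]
where
\begin{gather*}
Z_j=-p_{j-1}+\sum_{k=j}^{2L}(b_{jk}-1)(p_k-p_{k-1}),\\
b_{jk}=e^{\sqrt{-1}\,\nu_j(x_{k-1}-x)}\,\frac{\sin(\nu_j\dl_k)}{\nu_j\dl_k}\prod_{i=k+1}^{2L}\cos(\nu_j\dl_i).
\end{gather*}
The variables $Z_j$ depend only on the signs. We have $|b_{jk}-1|\le C'2^{j-k}$ with an absolute constant $C'$, and $|p_k-p_{k-1}|\le\sg(1+\sg)^{k-j}|p_{j-1}|$. For small $\sg$, it follows that
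\begin{equation}\label{eq:Z}
\tfrac12|p_{j-1}|\le|Z_j|\le2|p_{j-1}|.
\end{equation}
In particular, $\|Z_j\|\le2F$ and $\|U\|\le C\Lambda$. Since $|\phi'|\le\Lambda/L$, we obtain $\|P^x\|\le CL$.

(Step 3) The phases. Choose the $\theta_j$ independently and uniformly in $[0,2\pi)$, and write $\E_\theta$ for the corresponding expectation. Reversing all signs shows that $\E[p;S]=0$. By orthogonality of the summands of $U$,
\[
\E_\theta\bigl|\E[P^x;S]\bigr|=\E_\theta\bigl|\E[U;S]\bigr|\le1+2\beta FL^{1/2}\le2.
\]
Thus \eqref{eq:balance} holds with probability at least $3/4$.

Fix $\tau\in\R$. For fixed signs, the summands of $U$ are independent and symmetric. Hence $\E_\theta|U-\tau p|\ge(2/\pi)\beta\max_j|Z_j|$. By \eqref{eq:max} and \eqref{eq:Z},
\[
\E_\theta\|U-\tau p\|\ge c_1\Lambda,
\]
where $c_1>0$ depends only on $a_0$. Changing one phase changes $\|U-\tau p\|$ by at most $4\beta F\le C\Lambda/L$. The bounded differences inequality \cite{Mc} states that a function of independent variables, with oscillation at most $d_j$ in the $j$th variable, falls at least $w$ below its mean with probability at most $\exp(-2w^2/\sum_jd_j^2)$. Thus $\|U-\tau p\|\ge c_1\Lambda/2$ with probability at least $1-e^{-cL}$.

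The function $\tau\mapsto\|U-\tau p\|$ is $F$-Lipschitz, and it exceeds $c_1\Lambda$ when $|\tau|\ge C\Lambda/F$. A net of boundedly many values of $\tau$ therefore shows that, with probability at least $1-Ce^{-cL}$,
\[
\inf_\tau\|U-\tau p\|\ge c_1\Lambda/4.
\]
This gives \eqref{eq:wide} when $|n_2|\ge1/2$. When $|n_2|<1/2$, we have $\|P^x\cdot n\|\ge F/2-\|U\|\ge\Lambda$ for large $L$. By Markov's inequality, with probability at least $3/4$ at most $L^{-3}M$ points fail to be good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:replace}]
By translation, dilation, and rotation of $\bh$, we may assume that the ends are at $(0,(0,0))$ and $(1,(a,0))$, with $a\in[a_0,1]$. Since all conductances can be multiplied by a common factor, it suffices to treat one value of $\cc$ depending only on $a_0$. Choose the phases by Lemma~\ref{lem:star}, and put
\[
\bg_k(s)=a(s,\phi_k(s)),\qquad\bg=\bg_{2L}.
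\]

(Step 1) Trees. For each $x_0\in M^{-1}\Z\cap[-2^{-L},1+2^{-L}]$, take the binary tree with vertices $(x_0,\xi_1,\dots,\xi_k)$, $0\le k\le2L$. Delete the descendants of those vertices of level $L$ at which $|p_L|<1$. Put $T_k=0$ at leaves and $T_k=a\dl_{k+1}/(\sg m_k)$ at all other vertices. Give a vertex of level $k$ the position
\[
f=x_k,\qquad\bh=\bg_k(x_k)+T_kP_k.
\]
By \eqref{eq:P},
\[
\bg_k(x_k)-\bg_{k-1}(x_{k-1})=a\xi_k\dl_k(1,b_k)=T_{k-1}(P_{k-1}-P_k).
\]
Hence the parent of this vertex has $\bh=\bg_k(x_k)+T_{k-1}P_k$.

We have $|P_k|\ge\frac23m_{k-1}$, and also $m_k\ge\frac23m_{k-1}$ at vertices that are not leaves; at $k=L$ this uses $|p_L|\ge1$. Thus $T_k\le\frac34T_{k-1}$. The edge to the parent has $\bh$-length
\[
(T_{k-1}-T_k)|P_k|\ge\frac{a\dl_k}{6\sg}\ge2\dl_k,
\]
so \eqref{eq:adm} holds. The $\bh$-value of each child is a convex combination of that of its parent and $\bg_k(x_k)$. Therefore all positions satisfy $|f|,|\bh|\le3/2$.

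Give this edge the conductance $M^{-1}2^{-k}/(T_{k-1}-T_k)$. It then pulls the child with the force $M^{-1}2^{-k}P_k$. As $P_k$ is a martingale, the load vanishes except at roots and leaves. The roots and the leaves of level $L$ have total load at most $5$.

For each $x$, identify all leaves of level $2L$ with $x_{2L}=x$ to one vertex at $(x,\bg(x))$, called a \emph{hub}. If $x\in\mathbb X$, the forces on this hub are the vectors $M^{-1}4^{-L}P^x$, one for each sign sequence in $S$. These hubs have total load at most $16$ by \eqref{eq:balance}. There are at most $C2^{-L}M$ other hubs, and each has load at most $CL/M$. Thus the total load is at most $22$.

(Step 2) Triangles. Let $x$ be good, and put $\varrho=\dl_{2L}=8^{-L}$. Subdivide each edge at this hub by a vertex with $f=x$ at $\bh$-distance $\varrho$ from the hub, keeping the tension and the $\bh$-direction. Condition \eqref{eq:adm} persists because the edge had $\bh$-length at least $2\varrho$. If necessary, add one more edge of $\bh$-length $\varrho$, with $f=x$, that balances the hub. Its outer vertex takes over the load of the hub. Identify outer vertices with the same position. We now have a balanced star in a disc of radius $\varrho$, on which $f$ is constant. We use the coordinate $y=\bh-\bg(x)$ on this disc.

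Let $F_i$ be the forces on the hub, grouped by direction. Since $\sum_iF_i=0$, there is a convex polygon whose sides have lengths $|F_i|$ and outer normals $F_i/|F_i|$. Its width in a direction $n$ is $\frac12\sum_i|F_i\wedge n|$, which is at least $c\Lambda/M$ by \eqref{eq:wide}. Its perimeter is at most $CL/M$. By Blaschke's theorem, a planar convex body contains a disc whose radius is one third of its minimal width (see \cite{Eg}). After a translation of the polygon, its support function $\psi$ therefore satisfies
\[
\iota|y|\le\psi(y)\le CL|y|/M,\qquad\iota=c\Lambda/M.
\]
The creases of $\psi$ are the rays of the star, and the jumps of $\nabla\psi$ across them have norms equal to the tensions. Let $\omega_1,\omega_2,\omega_3$ be the cube roots of unity in $\R^2$, and put
\[
\tilde\psi(y)=\max\Bigl\{\psi(y)-\frac{\iota\varrho}4,\ \frac{5\iota}{2M},\ -\frac\iota2\,\omega_1\cdot y,\ -\frac\iota2\,\omega_2\cdot y,\ -\frac\iota2\,\omega_3\cdot y\Bigr\}.
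\]
The first entry is the largest for $|y|>\varrho/2$. It is negative for $|y|\le20/M$, since $M\varrho=2^L$ and $L$ is large.

Replace the star by the creases of $\tilde\psi$ in the disc, with $f=x$. Give each crease the tension equal to the norm of the jump of $\nabla\tilde\psi$. The forces at the outer vertices do not change. The load at each inner vertex vanishes, because the forces there are the gradient jumps around the vertex, rotated through a right angle. The new network has at most $e^{CL}$ edges, since $\tilde\psi$ is a maximum of at most $4^L+5$ affine functions. It contains the triangle with vertices $10\omega_i/M$. The sides of this triangle have tension $\iota/2$, and hence conductance $c_2\Lambda$, where $c_2>0$ depends only on $a_0$.

(Step 3) The chain. For $x\in\mathbb X\setminus\{0,1\}$, add a vertex $v_x$ at $(x,\bg(x))$. Put $v_0=v_-$ and $v_1=v_+$. Consider consecutive points $x<x'$ of $\mathbb X$, and put $\Delta=|\bh(v_{x'})-\bh(v_x)|$.

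Suppose that $x$ is good, $0<x<x'<1$, and $\Delta\le1/M$. Then $v_x$, $v_{x'}$, and the triangle at $x$ will form a subcell; note that $\Delta\ge a/M$. In all other cases, join $v_x$ to $v_{x'}$ by two edges through a new vertex with $f=(x+x')/2$, each of $\bh$-length $\frac12\max\{\Delta,1/M\}$. For now these edges have conductance zero.

The frequencies $\nu_j$ are distinct multiples of $2\pi$, so
\[
\int_0^1|\bg'|\,ds\le a\Bigl(1+\frac12\int_0^1\phi'^2\,ds\Bigr)\le a+\Lambda^2L^{-3}.
\]
The points that are not good add at most $L^{-3}$ to the length of the chain. The first and last intervals add at most $C2^{-L}$. Hence the chain has length at most $a+(\Lambda^2+2)L^{-3}$.

(Step 4) Equilibrium. All vertices introduced so far satisfy $|f|,|\bh|\le2$. Join each of them to the three corners of $B$ by edges of conductance zero. These edges satisfy \eqref{eq:adm}. Let $n_e\le e^{CL}$ be the number of edges, and add $1/n_e$ to every conductance. The total load remains bounded by an absolute constant.

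Each vertex $v$ other than a corner has its $\bh$-value at distance at least $3$ from the boundary of the triangle of $B$, inside it. We can therefore cancel $Q(v)$ by increasing the conductances of the three edges from $v$ to the corners, each by at most $C|Q(v)|$. After doing so for every such $v$, only the corners carry loads. These loads are bounded by $C$ and have zero sum and zero moment.

Such triples of loads form a three-dimensional space. The linear map from the three real conductances of the sides of a nondegenerate triangle to this space is injective, hence bijective. Our loads are thus those of the triangle with real conductances $c_{ij}$, where $|c_{ij}|\le C_2$ and $C_2$ does not depend on $\Lambda$ or $L$. Put $\cc=C_2+1$, and add edges of conductance $\cc-c_{ij}\ge1$ between the corners. The loads are now exactly those of $B$.

Finally, fix $\Lambda\ge1$ with $c_2\Lambda\ge2\cc$, and then fix $L_*$. Split each side of each triangle selected in Step 3 into a subcell edge of conductance $2\cc$ and a parallel ordinary edge. The latter has conductance at least $1/n_e$. Properties (i)--(iv) follow.
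\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Let $L_1,L_2,\dots\ge L_*$ be integers with $\sup_k(L_k-\sqrt k)<\infty$; we choose them in Step 4. Start with a cell of width $1$, span $a_0$, and conductance $1$, and call it the cell of generation $0$. For $n\ge1$, replace each cell of generation $n-1$ by the network of Proposition~\ref{prop:replace} with $L=L_n$. Call the result the $n$th network. It has at most $1/l_n$ cells of generation $n$, each of conductance $2^n$ and width $l_n=16^{-(L_1+\dots+L_n)}$. Its loads are those of the initial cell.

(Step 1) The space. Let $\cG$ be the metric graph formed by all ordinary edges, where $e$ is an interval of length $1/c_e$. It is connected, and it is locally finite by (ii). Let $K$ be its completion in the path metric $d_K$. For a cell $B$ of generation $n$, let $\cG_B$ consist of the ordinary edges descending from $B$, and let $K_B$ be its closure. By (iii), the diameter of $\cG_B$ in its own path metric is at most
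\begin{equation}\label{eq:diam}
C\sum_{k\ge n}2^{-k}e^{C_0L_{k+1}}\le C2^{-n/2}.
\end{equation}
The space $K$ is the union of the ordinary edges of the $n$th network and the sets $K_B$ of generation $n$. Thus $K$ is compact. Each $K_B$ is connected and meets the closure of its complement only in terminals of $B$.

Let $V_0$ be the set of corners of the initial cell. For $n\ge1$, let $V_n$ consist of the vertices of the $n$th network and the points dividing each of its ordinary edges into $2^n$ equal parts. Then $K\setminus V_n$ has finitely many components, and their diameters tend to zero uniformly by \eqref{eq:diam}. The closures of the components cover $K$, so (A1) holds.

(Step 2) The form. Let $\cF$ be the space of $u\in C(K)$ that are absolutely continuous on every edge and satisfy
\[
\cE(u):=\int_\cG|u'|^2<\infty.
\]
We have $|u(x)-u(y)|^2\le d_K(x,y)\cE(u)$. Hence, for any finite measure $\mu$ of full support, the form is closed on $L^2(K,\mu)$ and satisfies (A2), (A3), and $R\le d_K$. It is Markovian and strong local, and $\cF$ is an algebra containing the constants.

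The algebra separates points. For a point of $\cG$, use a small tent function. A point outside $\cG$ lies in $K_{B'}$ for a subcell $B'$ of a cell $B$ with $K_B$ arbitrarily small. Use the function that vanishes outside $K_B$ and at the terminals of $B$, equals $1$ at the other vertices of the replacement of $B$ and on the sets $K_{B''}$ of its subcells, and is affine on its ordinary edges. By the Stone--Weierstrass theorem, the form is regular. The Leibniz rule shows that $\en u$ is the measure $2|u'|^2\,dx$ on $\cG$.

(Step 3) The functions. Extend $f$ and $\bh$ affinely to the edges. By (i), their oscillation on $\cG_B$ is at most $Cl_n$ if $B$ has generation $n$. They therefore extend continuously to $K$. By \eqref{eq:green} with $u=h_j$, all the networks have the same $\bh$-energy, so $\bh\in\cF^2$. By \eqref{eq:adm}, $f\in\cF$ and $\en f\le\en\bh$.

Let $u\in\cF$ vanish on $V_0$, and apply \eqref{eq:green} to the $n$th network. The right-hand side is zero. The contribution of the ordinary edges tends to $(\cE(h_j,u))_{j=1,2}$. By \eqref{eq:diam} and the Schwarz inequality, the edges of the cells contribute at most
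\[
C2^nl_n\sum_B\operatorname{osc}_{K_B}u\le C2^nl_n^{1/2}\cE(u)^{1/2}\le C2^{-n}\cE(u)^{1/2}.
\]
Thus $\bh$ is harmonic off $V_0$.

Let $x$ and $y$ be the ends of the initial cell. Then $\sd_\bh(x,y)\ge f(y)-f(x)=1$. Iterating (iv), we obtain a chain from $x$ to $y$ in each network. Parametrize its ordinary edges by $f$, and cross each of its cells $B$ by any path in $\cG_B$. By \eqref{eq:diam}, these curves converge uniformly to a curve $\gamma$ from $x$ to $y$. The curve $\bh\circ\gamma$ is the uniform limit of the polygons obtained by crossing the cells along straight segments. By (iv) and lower semicontinuity of length,
\begin{equation}\label{eq:length}
\rho_\bh(x,y)\le a_0+C_0\sum_kL_k^{-3}.
\end{equation}

(Step 4) The entropy. Cover $K$ by the sets $K_B$ of generation $n$ and the segments into which $V_n$ cuts the ordinary edges of the $n$th network. These sets have diameter at most $C2^{-n/2}$. Their number is at most $\exp(C_1(L_1+\dots+L_n))$, where $C_1$ depends only on $a_0$. Taking $n=\lfloor3t\rfloor$ and noting that $\frac32\log2>1$, we obtain
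\begin{equation}\label{eq:ent}
\Ent(t)\le1+C_1\sum_{k\le3t}L_k\quad\text{for all large }t.
\end{equation}

Put $w_k=\inf_{t\ge k/3}\Psi(t)/t$. By monotonicity of $\Psi$,
\[
w_k^{-3}\le C\int_{k/6}^\infty\left(\frac t{\Psi(t)}\right)^3\frac{dt}t.
\]
Hence $\sum_kw_k^{-3}<\infty$ and $\Psi(t)/t\to\infty$. For an integer $L'\ge L_*$, define
\[
L_k=\max\Bigl\{L',\ \bigl\lfloor\min\{\sqrt k,\ w_k/(6C_1)\}\bigr\rfloor\Bigr\}.
\]
By dominated convergence, we can fix $L'$ so large that $C_0\sum_kL_k^{-3}\le a_0$. Then \eqref{eq:length} gives $\rho_\bh(x,y)\le\eps$. Finally, \eqref{eq:ent} gives
\[
\Ent(t)\le1+3C_1L't+\Psi(t)/2\le\Psi(t)
\]
for all large $t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} W. K. Allard and F. J. Almgren, Jr., The structure of stationary one dimensional varifolds with positive density, Invent. Math. 34 (1976), 83--97.
\bibitem{BB} M. T. Barlow and R. F. Bass, Brownian motion and harmonic analysis on Sierpinski carpets, Canad. J. Math. 51 (1999), 673--744.
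\bibitem{CFKR} S. Chari, J. Frisch, D. J. Kelleher and L. G. Rogers, Measurable Riemannian structure on higher dimensional harmonic Sierpinski gaskets, arXiv:1703.03380.
\bibitem{Do} J. R. Dorronsoro, A characterization of potential spaces, Proc. Amer. Math. Soc. 95 (1985), 21--31.
\bibitem{Eg} H. G. Eggleston, \emph{Convexity}, Cambridge Univ. Press, 1958.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{Gu} R. F. Gundy, On the class $L\log L$, martingales, and singular integrals, Studia Math. 33 (1969), 109--118.
\bibitem{Hi} M. Hino, Geodesic distances and intrinsic distances on some fractal sets, Publ. RIMS Kyoto Univ. 50 (2014), 181--205.
\bibitem{HKT} M. Hinz, D. J. Kelleher and A. Teplyaev, Metrics and spectral triples for Dirichlet and resistance forms, arXiv:1309.5937.
\bibitem{IKO} T. Iwaniec, L. V. Kovalev and J. Onninen, Dynamics of quasiconformal fields, arXiv:0811.4217.
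\bibitem{Jo} P. W. Jones, Rectifiable sets and the traveling salesman problem, Invent. Math. 102 (1990), 1--15.
\bibitem{Ka} N. Kajino, Heat kernel asymptotics for the measurable Riemannian structure on the Sierpinski gasket, Potential Anal. 36 (2012), 67--115.
\bibitem{Ki} J. Kigami, \emph{Analysis on Fractals}, Cambridge Univ. Press, 2001.
\bibitem{Ki08} J. Kigami, Measurable Riemannian geometry on the Sierpinski gasket: the Kusuoka measure and the Gaussian heat kernel estimate, Math. Ann. 340 (2008), 781--804.
\bibitem{KZ} P. Koskela and Y. Zhou, Geometry and analysis of Dirichlet forms, Adv. Math. 231 (2012), 2755--2801.
\bibitem{Mc} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989, 148--188.
\bibitem{Mi} G. W. Milton, The set of forces that ideal trusses, or wire webs, under tension can support, arXiv:1705.00381.
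\bibitem{St} P. Stollmann, A dual characterization of length spaces with application to Dirichlet metric spaces, Studia Math. 198 (2010), 221--233.
\end{thebibliography}

\end{document}
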